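\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=70pt]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\statename}{}
\newtheorem*{innerstate}{\statename}
\newenvironment{state}[1]{\renewcommand{\statename}{#1}\begin{innerstate}}{\end{innerstate}}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\AV}{\widetilde{V_R}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title{Short Proofs for the Adapted Renormalized Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Giovannini's adapted renormalized volume adds to the renormalized volume of a
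convex co-compact hyperbolic $3$-manifold a term $\pi^3/\ell$ for each curve of a
compressible multicurve. We give short proofs that it is bounded below, that it
stays close to the convex core volume, and that its differential is bounded in
$L^1$. These bounds are linear in the Euler characteristic of the boundary, and
all come from Koebe's one-quarter theorem. We also give a short proof that, when a
compressible multicurve is pinched, it converges to the sum of the adapted
renormalized volumes of the pointed limits. The bounds claimed for its
differential in the supremum and Weil--Petersson norms are false. We give a
counterexample, and prove these bounds after truncating the correction term.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Results}

A convex co-compact hyperbolic $3$-manifold $M=\HH^3/\Gamma$ with non-empty
boundary has infinite volume. Two finite substitutes are in use: the volume $V_C$
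of the convex core and the renormalized volume $V_R$. Let $S=\partial\overline M$,
and assume that its components have genus at least two. Each point $X$ of the
Teichm\"uller space $\T(S)$ is the conformal boundary $\Omega/\Gamma$ of a convex
co-compact structure $M(X)$ \cite[Theorem 5.1.3]{Mar}, so $V_C$ and $V_R$ are
functions on $\T(S)$.

If $S$ is incompressible, then $V_R$ is non-negative \cite{BBB}, the difference
$V_C-V_R$ is bounded \cite{Sch,BC}, and $dV_R$ is bounded by the Kraus--Nehari
inequality. All three properties fail if $S$ contains a \emph{compressible} curve,
that is, an essential simple closed curve bounding a disk in $\overline M$. When
the hyperbolic length $\ell$ of such a curve tends to zero, $V_R$ behaves like
$-\pi^3/\ell$, by the work of Schlenker and Witten \cite[Theorem A.15]{SW} and of
Cremaschi and Giovannini \cite[Theorem 1.4]{CG}. This led Giovannini \cite{G} to
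the following definition.

\begin{defi}\label{def:adapted}
For a multicurve $m$ let $L(X,m)=\pi^3\sum_{\gamma\in m}1/\ell_\gamma(X)$. Let
$L(X)$ be the maximum of $L(X,m)$ over the multicurves, possibly empty, all of
whose components are compressible. The \emph{adapted renormalized volume} is
\[\AV(X)=V_R(X)+L(X).\]
\end{defi}

Throughout, $\chi=\chi(S)$ and $C$ denotes universal constants. The first two
results are Theorems 4.10, 4.16 and 4.11 of \cite{G}, with the dependence on the
topology made linear.

\begin{state}{Theorem \ref{thm:core}}
On $\T(S)$ we have $|\AV-V_C|\le C|\chi|$. In particular $\AV\ge -C|\chi|$.
\end{state}

\begin{state}{Theorem \ref{thm:L1}}
Wherever $\AV$ is differentiable, $\|d\AV\|_1\le C|\chi|$.
\end{state}

Theorem 4.12 and Corollaries 4.13 and 4.14 of \cite{G} assert that $d\AV$ is also
bounded in the supremum and Weil--Petersson norms, and that $\AV$ is
Weil--Petersson Lipschitz. We do not prove these three assertions, because they
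are false.

\begin{state}{Proposition \ref{prop:counter}}
For the handlebody of genus two, $\AV$ is not Weil--Petersson Lipschitz, and both
$\|d\AV\|_2$ and $\|d\AV\|_\infty$ are unbounded.
\end{state}

The failure is caused by long curves of the maximizing multicurve that cross thin
incompressible collars. It disappears when long curves are left out. For a
universal $\eps>0$, fixed in Proposition \ref{prop:tube}, put
\[
L^\eps(X)=\pi^3\sum_{\gamma\text{ compressible}}
\Big(\frac1{\ell_\gamma(X)}-\frac1\eps\Big)^+,\qquad V_R^\eps=V_R+L^\eps .
\]
This function differs from $\AV$ by at most $C|\chi|$.

\begin{state}{Theorem \ref{thm:sup}}
Wherever $V_R^\eps$ is differentiable, $\|dV_R^\eps\|_\infty\le C$. Moreover
$V_R^\eps$ is $C\sqrt{|\chi|}$-Lipschitz for the Weil--Petersson distance.
\end{state}

It follows that $V_C$ is coarsely Lipschitz (Corollary \ref{cor:coarse}). The
estimate for handlebodies in \cite[Corollary 4.17]{G} uses the Lipschitz assertion
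only through this consequence, so it is unaffected.

Pinching a compressible multicurve $m$ produces finitely many convex co-compact
manifolds $M_i$, each with a finite set $P_i$ of marked points at infinity. Such
pairs have an adapted renormalized volume, recalled in Section \ref{sec:pointed}.
The last result is \cite[Theorem 4.28]{G}.

\begin{state}{Theorem \ref{thm:limit}}
Let $m$ be a compressible multicurve. Let $X_n\in\T(S)$ converge to a point of the
stratum of $m$ in the Weil--Petersson completion, with pointed limits $(M_i,P_i)$.
Then
\[\lim_{n\to\infty}\AV(X_n)=\sum_i\AV(M_i,P_i).\]
\end{state}

The proofs rest on two observations. First, on the lift of a compressible collar
the logarithm of the developing map is univalent and commutes with a translation.
Koebe's theorem bounds its derivative, and a Fourier expansion then shows that it
is exponentially close to a translation. This one estimate controls both the
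Schwarzian derivative and the Thurston metric, and gives all the bounds above.
Second, since $V_R^\eps$ is Lipschitz, the limit in Theorem \ref{thm:limit} can be
computed along one path of our choice. We take a path obtained by gluing the $M_i$
along hyperbolic planes, where $W$-volumes add exactly. The first observation
replaces the estimates of \cite{CG} and \cite{SW} on which \cite{G} relies. The
second replaces the computation of the Epstein surfaces of hyperbolic cusps and
tubes, and the passage to geometric limits.

Several ingredients come from earlier work. The expansion of the Schwarzian on a
tube is due to Cremaschi and Giovannini \cite[Theorem 1.1]{CG}, by a different
method, and its cancellation against Gardiner's formula is the idea of \cite{G}.
An earlier version of \cite{G} also appears to have summed over short curves only.
Distortion estimates for annuli like Lemma \ref{lem:koebe} are classical, see
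\cite{Du}. Comparing $V_R$ and $V_C$ through the Thurston metric is the method of
\cite{Sch,BC}, and its area is estimated separately on thick and thin parts in
\cite[Section 2.6]{BBB}. That $V_R$ is close to the $W$-volume of the convex core
is \cite[Theorem A.6]{SW}, which we reprove. Our estimate of a Poincar\'e series
and our approximation of a degenerating hyperbolic metric follow techniques of
Wolpert \cite{W08,W90}. For Schottky groups, the behaviour of the Liouville action
near a nodal surface was studied by Zograf \cite{Z}.

\subsection{Outline of the paper}
Section \ref{sec:prelim} states the standard results that we use. Section
\ref{sec:pointed} treats pointed manifolds and the gluing path; it is needed only
for Theorem \ref{thm:limit}. Section \ref{sec:adapted} contains the estimate on
tubes and the proofs of the theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{W-volumes and the Thurston metric}
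Let $g$ be a smooth conformal metric on $X=\partial_\infty M$. Its Epstein surface
is constructed locally from $g$, and the construction commutes with isometries of
$\HH^3$. For large $r$ the Epstein surface of $e^{2r}g$ is embedded and bounds a
compact convex set $N_r\subseteq M$. With $H$ the mean curvature, the quantity
\[W(M,g)=\Vol(N_r)-\frac12\int_{\partial N_r}H\,da+\pi r\chi\]
does not depend on $r$. By definition $V_R=W(M,h)$, where $h$ is the hyperbolic
metric of $X$ \cite{KS,BB}. If $K_g$ is the Gauss curvature and $u$ is smooth, the
Polyakov formula \cite[Proposition 3.11]{GMS} states that
\begin{equation}\label{eq:polyakov}
W(M,e^{2u}g)-W(M,g)=-\frac14\int_X\big(|\nabla u|^2+2K_gu\big)\,da_g .
\end{equation}

The \emph{Thurston metric} $\tau$ at a point of $\Omega$ is the infimum of the
hyperbolic metrics of the round disks in $\Omega$ containing that point. It
descends to $X$, satisfies $\tau\ge h$, and is $C^{1,1}$ and non-positively curved
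\cite{KP}. The $W$-volume is also defined for $C^{1,1}$ metrics, and we use two
facts due to Schlenker \cite{Sch}; see \cite[Lemma 2.2 and Section 4]{BC}. The
first is \emph{monotonicity}: if $g\le g'$ are non-positively curved $C^{1,1}$
conformal metrics, then $W(M,g)\le W(M,g')$. The second is that
$W(M,\tau)=V_C-\frac14\ell(\beta)$ and $\Area(\tau)=2\pi|\chi|+\ell(\beta)$, where
$\ell(\beta)$ is the length of the bending lamination. Hence
\begin{equation}\label{eq:Wtau}
W(M,\tau)=V_C-\tfrac14\Area(\tau)+\tfrac\pi2|\chi| .
\end{equation}

\subsection{Thin tubes}
A simple closed geodesic of length $\ell$ has an embedded collar of half-width
$\omega$, where $\sinh\omega=1/\sinh(\ell/2)$, and disjoint geodesics have disjoint
collars. Primitive closed geodesics shorter than $1$ are simple and pairwise
disjoint. A multicurve has at most $\frac32|\chi|$ components. For all this see
\cite[Chapter 4]{Bu}. If $\ell\le1$, then $\omega\ge1$ and $e^\omega\ge2/\ell$.

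Let $A\subset\HH^2$ be a lift of a closed geodesic of length $\ell$, and let $z$ be
an upper half-plane coordinate in which $A$ is the imaginary axis. Put
\[a=\frac{\ell}{2\pi},\qquad T=\frac{\pi^2}{\ell},\qquad z=ie^{-ia\zeta},\qquad
s=T-|\operatorname{Re}\zeta| .\]
The \emph{strip coordinate} $\zeta=\zeta_A$ identifies $\HH^2$ with
$\{|\operatorname{Re}\zeta|<T\}$, and the translation along $A$ by $\ell$ with
$\zeta\mapsto\zeta+2\pi i$. The metric is $\rho^2|d\zeta|^2$, where
\begin{equation}\label{eq:rho}
\rho=\frac a{\sin(as)}=a\cosh d(\cdot,A),\qquad \frac1s\le\rho\le\frac\pi{2s}.
\end{equation}
The lifted collar is $\{\tan(as)>\sinh(\ell/2)\}$. For $\ell\le 1$ it contains
$\{s>\pi\}$, because $\tan(\ell/2)\ge\sinh(\ell/2)$.

\subsection{Norms and differentials}
A holomorphic quadratic differential $\varphi$ on $X$ is identified with the
covector $\mu\mapsto\operatorname{Re}\int_X\varphi\mu$ on $\T(S)$. Its pointwise
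norm is $\|\varphi\|=|\varphi|/h$, and $\|\varphi\|_p$ is the $L^p$ norm of this
function for the hyperbolic area. The Weil--Petersson norm is
$\|\varphi\|_2\le\sqrt{2\pi|\chi|}\,\|\varphi\|_\infty$. We will use that a locally
Lipschitz function on $\T(S)$, whose differential has Weil--Petersson norm at most
$K$ almost everywhere, is $K$-Lipschitz for $d_{WP}$.

On each component of $X$, let $f\colon\HH^2\to\Omega$ be the developing map, which
is a covering of a component of $\Omega$. Let $q=\mathcal S(f)$ be its Schwarzian
derivative. Then $dV_R=q$ \cite{TT,KS}. Gardiner's formula \cite{Ga} is
$d\ell_\gamma=\frac2\pi\sum_A(dz_A/z_A)^2$, where $A$ runs over the lifts of
$\gamma$. In strip coordinates it reads
\begin{equation}\label{eq:gardiner}
d\Big(\frac{\pi^3}{\ell_\gamma}\Big)=\frac12\sum_A d\zeta_A^2,
\qquad\text{so that}\qquad
\Big\|d\Big(\frac{\pi^3}{\ell_\gamma}\Big)\Big\|_1\le\frac{2\pi^3}{\ell_\gamma}.
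\end{equation}
The inequality follows by unfolding the sum to the cylinder
$\{|\operatorname{Re}\zeta|<T\}/2\pi i\mathbb Z$, whose flat area is $4\pi T$.

\subsection{The boundary of the Weil--Petersson completion}\label{sec:completion}
The completion of $\T(S)$ is obtained by adding a stratum $\T(S\setminus m)$ of
cusped hyperbolic surfaces for each multicurve $m$ \cite{Mas,W03}. A sequence $X_n$
converges to $Y\in\T(S\setminus m)$ exactly when the lengths of the curves of $m$
tend to zero and compact sets exhausting $Y$ embed in $X_n$, compatibly with the
markings, with bilipschitz constants tending to $1$. Put $\ell_\gamma(Y)=\infty$ if
$\gamma$ crosses $m$. Then, with $\gamma$ ranging over simple closed curves,
\begin{equation}\label{eq:uniform}
\sup_{\gamma\notin m}\Big|\frac1{\ell_\gamma(X_n)}-\frac1{\ell_\gamma(Y)}\Big|
\longrightarrow0 .
\end{equation}
Indeed, a geodesic crossing $m$ crosses a collar whose width tends to infinity. The
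other simple geodesics avoid the collars of $m$ and the cusps of $Y$, so
$\ell_\gamma(X_n)/\ell_\gamma(Y)\to1$ uniformly over them, and $\ell_\gamma(Y)$ is
bounded below. We also use that the distance from $X$ to the stratum of $m$ is at
most $C(\sum_{\gamma\in m}\ell_\gamma(X))^{1/2}$ \cite[Section 4]{W08}.

Suppose that $m$ is compressible. Cut $\overline M$ along disjoint disks bounded by
$m$, and collapse each of the two copies of every disk to a point. This gives
compact manifolds $\overline M_i$ and finite sets
$P_i\subset\partial\overline M_i$. Filling in the punctures of $Y$ gives a conformal
structure on each $\partial\overline M_i$. Let $M_i$ be the convex co-compact
manifold with this conformal boundary, where $\HH^3$ and solid tori are allowed.
The pairs $(M_i,P_i)$ are the \emph{pointed limits} associated to $Y$. They are the
geometric limits of $M(X_n)$ \cite[Section A.10]{SW}, but our proofs use only their
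existence.

\section{Renormalized volume for pointed manifolds}\label{sec:pointed}

In this section the implicit constants may depend on the pointed manifold and on
the choices made below.

\subsection{Definition and an integral formula}
Let $M$ be convex co-compact, possibly disconnected or elementary. Let
$P\subset\partial_\infty M$ be a finite set such that
$Y=\partial_\infty M\setminus P$ has a complete hyperbolic metric $h_P$. Near
$p\in P$ we have $h_P=|d\hat z|^2/(|\hat z|\log|\hat z|)^2$ in a holomorphic
coordinate $\hat z$. Choose a projective coordinate $z$ at $p$ with
$\hat z=z+O(z^2)$, and put $s=-\log|z|$. Fix a smooth conformal metric $g$ on $Y$
equal to $|dz/z|^2$ near each puncture, and write $h_P=e^{2u}g$. Near a puncture
$u=\log|z\hat z'/\hat z|-\log(-\log|\hat z|)$, so
\begin{equation}\label{eq:cusp}
u=-\log s+O(e^{-s}).
\end{equation}
The derivatives of the error term in the coordinate $\log z$ are also $O(e^{-s})$.

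For large $T$, remove the disks $\{s>T\}$ from $Y$ and the half-spaces over them
from $M$. Call the results $Y^T$ and $M^T$. The double of $M^T$ along its boundary
planes is convex co-compact, and $g$ doubles to a smooth metric. Let $W(Y^T,g)$ be
half of the corresponding $W$-volume. By symmetry, for large $r$ the Epstein
surface $\Sigma$ of $e^{2r}g$ over $Y^T$ meets the boundary planes orthogonally. It
cuts off a compact set $N^T_r\subset M^T$, and
\[W(Y^T,g)=\Vol(N_r^T)-\frac12\int_\Sigma H\,da+\pi r\chi(Y).\]
The Epstein surface of $e^{2r}|dz/z|^2$ is the tube of radius $r$ about the
geodesic from $0$ to $\infty$. A unit length of this tube contributes
$\pi\sinh^2r-\frac\pi2(\sinh^2r+\cosh^2r)=-\frac\pi2$. So there is a constant $W_0$
with
\begin{equation}\label{eq:W0}
W(Y^T,g)=W_0-\tfrac\pi2|P|\,T .
\end{equation}
We pass from $g$ to $h_P$ by setting
\[W(Y^T,h_P)=W(Y^T,g)-\frac14\int_{Y^T}\big(|\nabla u|^2+2K_gu\big)\,da_g .\]
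This is the Polyakov formula for domains with round boundary of Brock and Vargas
Pallete \cite{BV}, in the normalization of \cite[Theorem 2.14]{G}. It has no
boundary term because $\partial Y^T$ is geodesic for $g$.

\begin{defi}\label{def:pointed}
The \emph{renormalized volume} and the \emph{adapted renormalized volume} of
$(M,P)$ are
\[V_R(M,P)=\lim_{T\to\infty}\Big(W(Y^T,h_P)+\frac\pi2|P|\,T\Big),\qquad
\AV(M,P)=V_R(M,P)+L(Y).\]
Here $L(Y)$ is as in Definition \ref{def:adapted}, using the non-peripheral curves
of $Y$ that bound disks in $\overline M$, and their $h_P$-lengths.
\end{defi}

\begin{rem}
The circles $\{s=T\}$ have $h_P$-length $\lambda=2\pi/T+O(e^{-T})$, so
$\frac\pi2T=\pi^2/\lambda+o(1)$. Thus $V_R(M,P)$ is the constant term of
$W(Y^T,h_P)$ as $\lambda\to0$. It is this constant term that is extracted in
\cite[Definition 3.12 and Remark 3.16]{G}, by a counterterm of the form
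$\mathrm{const}/\lambda+O(\lambda)$. The $W$-volume there also includes a multiple
of the length of the corners along the boundary planes. Each corner has length
$2\pi\sinh(\log T)+o(1)=2\pi^2/\lambda+o(1)$, so the constant term is the same.
\end{rem}

\begin{lem}\label{lem:formula}
The limit in Definition \ref{def:pointed} exists, and
\[V_R(M,P)=W_0+\frac14\int_Yu\,(e^{2u}-K_g)\,da_g .\]
\end{lem}

\begin{proof}
Since $h_P$ is hyperbolic, $\Delta_gu=K_g+e^{2u}$. Integrating by parts,
\begin{equation}\label{eq:parts}
-\int_{Y^T}\big(|\nabla u|^2+2K_gu\big)\,da_g
=\int_{Y^T}u\,(e^{2u}-K_g)\,da_g-\int_{\partial Y^T}u\,\partial_su .
\end{equation}
By \eqref{eq:cusp} the boundary term is $O(T^{-1}\log T)$. Near the punctures
$K_g=0$ and $ue^{2u}=O(s^{-2}\log s)$, which is integrable. Now use \eqref{eq:W0}.
\end{proof}

\subsection{Gluing along planes}
We return to the manifold $M$ of the introduction.

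\begin{prop}\label{prop:glue}
Let $m$ be a compressible multicurve, and let $Y\in\T(S\setminus m)$ have pointed
limits $(M_i,P_i)$. There is a family $X_T\in\T(S)$ converging to $Y$ as
$T\to\infty$, such that
\[V_R(X_T)+L(X_T,m)\longrightarrow\sum_iV_R(M_i,P_i).\]
\end{prop}

\begin{proof}
Apply the notation above to the disjoint union of the $(M_i,P_i)$, which has $2|m|$
marked points. Each curve of $m$ corresponds to two punctures, with coordinates $z$
and $z'$. Glue the two corresponding boundary planes of $\bigsqcup_iM_i^T$ by the
M\"obius map $zz'=e^{-2T}$. The result is a complete hyperbolic manifold. Its
conformal compactification is $\overline M$, since topologically we have reglued
the compressing disks. So it is $M(X_T)$, where $X_T$ is $Y^T$ with its boundary
circles glued in pairs. The marking is determined up to Dehn twists about $m$,
which play no role.

The metric $g$ descends to a smooth metric on $X_T$. The region bounded by the
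Epstein surface of $e^{2r}g$ is obtained by gluing $N_r^T$ along its planar faces,
and $\chi(X_T)=\chi(Y)$. Hence $W(M(X_T),g)=W(Y^T,g)=W_0-\pi|m|T$. Let $e^{2u_T}g$
be the hyperbolic metric of $X_T$. By \eqref{eq:polyakov} and the integration by
parts \eqref{eq:parts}, now without boundary,
\begin{equation}\label{eq:glued}
V_R(X_T)+\pi|m|T=W_0+\frac14\int_{Y^T}u_T\,(e^{2u_T}-K_g)\,da_g .
\end{equation}

To estimate $u_T$, put $a=\pi/(2T)$ and $v=\log(a/\sin(as))$. The metric $e^{2v}g$
is hyperbolic on each neck, and smooth across the central circle $\{s=T\}$. This
circle is a geodesic of length $\pi^2/T$. Let $\sigma=T^{1/8}$, and fix a smooth
function $\eta\colon\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on
$[1,\infty)$. Define $\hat u=u+\eta(s-\sigma)(v-u)$ on the necks and $\hat u=u$
elsewhere.

The metric $e^{2\hat u}g$ has curvature $-1$ outside the annuli
$\{\sigma\le s\le\sigma+1\}$. On these annuli
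\[v-u=\log\frac{as}{\sin(as)}+O(e^{-s})=O(T^{-7/4})\]
in the $C^2$ norm, and $e^{-2u}=O(T^{1/4})$. So the curvature
$\hat K=-e^{-2\hat u}\Delta_g\hat u$ there is $-1+O(T^{-3/2})$. The function
$\psi=u_T-\hat u$ satisfies $\Delta\psi=\hat K+e^{2\psi}$ in the metric
$e^{2\hat u}g$. Evaluating at a maximum and at a minimum of $\psi$ gives
\[u_T-\hat u=O(T^{-3/2})\quad\text{uniformly on }X_T .\]

This has three consequences. First, a closed geodesic in negative curvature is the
shortest curve in its free homotopy class. So for $\gamma\in m$ we get
$\ell_\gamma(X_T)=\frac{\pi^2}T(1+O(T^{-3/2}))$, and therefore
$L(X_T,m)=\pi|m|T+O(T^{-1/2})$. Second, $u_T\to u$ uniformly on compact subsets of
$Y$, so $X_T\to Y$. Third, $u_T=-\log s+O(1)$ on the necks, uniformly in $T$. The
integrand in \eqref{eq:glued} is thus $O(s^{-2}\log s)$ there, and the proposition
follows from dominated convergence and Lemma \ref{lem:formula}.
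\end{proof}

\section{Adapted renormalized volume}\label{sec:adapted}

We first check that the maximum defining $L(X)$ is attained. Only finitely many
simple closed geodesics have length below a given bound. So a maximizing sequence
has a subsequence $m_0\sqcup m_k$ in which $m_0$ is fixed and all curves of $m_k$
have lengths tending to infinity. Then $m_0$ is a maximizer. Next, a
$K$-quasiconformal map changes lengths of closed geodesics by a factor at most $K$.
Hence $L$ is locally Lipschitz, and so is $L^\eps$, whose defining sum is locally
finite.

\subsection{The developing map on a long tube}
From now on all implicit constants are universal, unless stated otherwise.

\begin{lem}\label{lem:koebe}
Let $\gamma$ be a compressible geodesic with $T=\pi^2/\ell>10$, and write the
developing map $f$ in the strip coordinate of a lift of $\gamma$. After a M\"obius
transformation, $\Omega\subset\mathbb C^*$ and $f=e^G$, where
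\[|G-\zeta|+|G'-1|+|G''|+|G'''|\le Ce^{-s}\qquad\text{for }s\ge6 .\]
\end{lem}

\begin{proof}
Since $\gamma$ is compressible, $f$ has period $2\pi i$. Since the collar is
embedded in $X$, the map $f$ is injective on $\{s>\pi\}/2\pi i\mathbb Z$. The image
of the core circle is a Jordan curve that is essential in $\Omega$, so it has limit
points of $\Gamma$ on both sides. Send two of them to $0$ and $\infty$, so that the
curve winds once positively about $0$. Then $G=\log f$ is holomorphic on the strip,
is injective on $\{s>\pi\}$, and satisfies $G(\zeta+2\pi i)=G(\zeta)+2\pi i$.

Let $s(\zeta)\ge5$. By Koebe's theorem, the image under $G$ of the disk of radius
$1$ about $\zeta$ contains the disk of radius $|G'(\zeta)|/4$ about $G(\zeta)$. By
injectivity it omits $G(\zeta)+2\pi i$. Therefore $|G'(\zeta)|\le8\pi$.

Expand $G(\zeta)-\zeta=\sum_{n\in\mathbb Z}c_ne^{n\zeta}$, and multiply $f$ by a
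constant so that $c_0=0$. Computing the Fourier coefficients of $G'$ on the lines
$\operatorname{Re}\zeta=\pm(T-5)$ gives $|nc_n|\le8\pi e^{-|n|(T-5)}$. Hence
$|c_ne^{n\zeta}|\le8\pi e^{-|n|(s-5)}$. The lemma follows by summing the series and
its first three derivatives.
\end{proof}

\begin{prop}\label{prop:tube}
There is a universal $s_0\ge10$ with the following property. Put $\eps=\pi^2/s_0$,
and let $m_\eps$ be the set of compressible geodesics of $X$ shorter than $\eps$.
For $\gamma\in m_\eps$ let $\A_\gamma$ be the part $\{s\ge s_0\}$ of its collar.
\begin{enumerate}
\item On $\A_\gamma$ we have $\|q+\frac12d\zeta^2\|\le C$ and
$\tau=(1+O(e^{-s}))\,|d\zeta|^2$.
\item Outside the union of the $\A_\gamma$ we have $\|q\|\le C$ and $\tau\le Ch$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $s_0\ge10$ so that the bound in Lemma \ref{lem:koebe} is at most $\frac12$
for $s\ge s_0-3$. Note that $\eps<1$.

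(1) The half-plane coordinate $ie^{-ia\zeta}$ has Schwarzian $a^2/2$ with respect
to $\zeta$. By the chain rule and the lemma,
\[q=\Big(\mathcal S(G)-\frac12(G')^2-\frac{a^2}2\Big)d\zeta^2
=\Big(-\frac12-\frac{a^2}2+O(e^{-s})\Big)d\zeta^2 .\]
Since $\rho\ge a$ and $\rho\ge1/s$, we get
$\|q+\frac12d\zeta^2\|\le\frac12+Cs^2e^{-s}\le C$.

Let $\zeta\in\A_\gamma$ and $w=f(\zeta)$. The hyperbolic density at $w$ of a round
disk is at least the inverse of the distance from $w$ to its boundary. As
$0\notin\Omega$, this gives $\tau\ge|dw/w|^2$. For an upper bound let
$R=T-s_0+2$. The two circles $\{s=s_0-3\}$ are mapped to curves that wind once
about $0$ and lie on opposite sides of the round annulus of radii $e^{-R}$ and
$e^R$. By the argument principle this annulus lies in $\Omega$. Also
$R-\big|\log|w|\big|\ge s-s_0+\frac32$. Consider the disk whose diameter is the
radial segment through $w$ across the annulus. Its density at $w$ is
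\[\frac{e^R-e^{-R}}{(|w|-e^{-R})(e^R-|w|)}
\le\frac1{|w|}\big(1-e^{-(s-s_0+3/2)}\big)^{-2}\le\frac{1+Ce^{-s}}{|w|}.\]
So $\tau=(1+O(e^{-s}))|dw/w|^2$. Finally $dw/w=G'd\zeta$ and $G'=1+O(e^{-s})$.

(2) Let $x\in\HH^2$ lie over the complement of the $\A_\gamma$, and define $\delta$
by $\sinh\delta=\pi/s_0$. We claim that $f$ is injective on the ball $B(x,\delta)$.
Otherwise some non-trivial element $\phi$ of the surface group, trivial in
$\Gamma$, moves $x$ by less than $2\delta<\eps$. It is a power of a primitive
element, whose geodesic $\gamma$ has length $\ell<\eps$ and so is simple. Since
$\Gamma$ is torsion-free, $\gamma$ is null-homotopic in $\overline M$, and it is
compressible by Dehn's lemma. Thus $\gamma\in m_\eps$, and $s(x)<s_0$ in the strip
coordinate of the axis $A$ of $\phi$. By \eqref{eq:rho},
\[\sinh\frac{d(x,\phi x)}2\ge\sinh\frac\ell2\,\cosh d(x,A)\ge\pi\rho(x)
>\frac\pi{s_0},\]
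a contradiction.

The Kraus--Nehari inequality \cite{Ne} bounds by $\frac32$ the Schwarzian of a
univalent map on a disk, measured in the hyperbolic metric of that disk. Applied on
$B(x,\delta)$, it gives $\|q(x)\|\le\frac32\coth^2(\delta/2)$, as in \cite{KM}. Now
put a limit point at $\infty$ and apply Koebe's theorem on the same ball. It gives
a round disk in $\Omega$ centered at $f(x)$, whose density shows that
$\tau\le16\coth^2(\delta/2)\,h$ at $x$.
\end{proof}

We fix $\eps$ and $m_\eps$ as in the proposition. The set $m_\eps$ is a
compressible multicurve, so $L^\eps(X)\le L(X,m_\eps)\le L(X)$. Using also
$1/\ell\le(1/\ell-1/\eps)^++1/\eps$, we obtain
\begin{equation}\label{eq:compare}
0\le \AV-V_R^\eps=L-L^\eps\le\frac{3\pi^3}{2\eps}\,|\chi| .
\end{equation}

\subsection{The lower bound and the convex core}

\begin{thm}\label{thm:core}
On $\T(S)$ we have $|\AV-V_C|\le C|\chi|$. In particular $\AV\ge-C|\chi|$.
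\end{thm}

\begin{proof}
Write $\tau=e^{2u}h$, so that $u\ge0$. We claim that
\begin{equation}\label{eq:sandwich}
0\le W(M,\tau)-V_R\le\frac12\int_Xu\,da_h .
\end{equation}
The first inequality is monotonicity. For the second we smooth $u$ by the heat flow
of $h$, setting $u_t=e^{t\Delta}u+t$ for $t>0$. Non-positive curvature of $\tau$
means $\Delta u\ge-1$, so $\Delta u_t\ge-1$. Thus $e^{2u_t}h$ is smooth and
non-positively curved. Also $\partial_tu_t=\Delta u_t+1\ge0$, so $u_t\ge u$.
Monotonicity and \eqref{eq:polyakov} give
\[W(M,\tau)\le W(M,e^{2u_t}h)\le V_R+\frac12\int_Xu_t\,da_h ,\]
and the claim follows as $t\to0$.

We now apply Proposition \ref{prop:tube}. Outside the tubes $u\le C$, so this part
of $X$ contributes $O(|\chi|)$ to both $\int u\,da_h$ and $\Area(\tau)$. On a tube
$\A_\gamma$ we have $u\le\log s+C$ and $\rho^2\le Cs^{-2}$ by \eqref{eq:rho}. Hence
\[\int_{\A_\gamma}u\,da_h\le C\int_{s_0}^\infty\frac{\log s+C}{s^2}\,ds\le C,\]
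\[\Area_\tau(\A_\gamma)=4\pi\int_{s_0}^T\big(1+O(e^{-s})\big)\,ds
=4\pi^3\Big(\frac1{\ell_\gamma}-\frac1\eps\Big)+O(1).\]
There are at most $\frac32|\chi|$ tubes. So $\int_Xu\,da_h=O(|\chi|)$ and
$\Area(\tau)=4L^\eps+O(|\chi|)$. By \eqref{eq:sandwich} and \eqref{eq:Wtau},
\[V_R=W(M,\tau)+O(|\chi|)=V_C-L^\eps+O(|\chi|).\]
The theorem follows from \eqref{eq:compare} and $V_C\ge0$.
\end{proof}

\subsection{The differential}
For $X\in\T(S)$ let $Q_X$ be the differential at $X$ of the smooth function
$V_R+L(\cdot,m_\eps)$, where the multicurve $m_\eps=m_\eps(X)$ is held fixed.

\begin{lem}\label{lem:Q}
For every $X$ we have $\|Q_X\|_\infty\le C$.
\end{lem}

\begin{proof}
Fix a point $x$ in the universal cover of a component of $X$. By
\eqref{eq:gardiner},
\[Q_X=q+\frac12\sum_Ad\zeta_A^2,\]
where $A$ runs over the lifts of the curves of $m_\eps$. The lifted collars $U_A$
are pairwise disjoint, so at most one of them contains $x$. If $x$ lies over a
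tube, then $q$ and the term of that collar have bounded sum, by Proposition
\ref{prop:tube}(1). If not, $q$ is bounded by Proposition \ref{prop:tube}(2), and
the term of the collar containing $x$, if there is one, has norm
$\frac12\rho^{-2}\le\frac12s_0^2$.

It remains to sum over the $A$ with $x\notin U_A$. Let $\omega\ge1$ be the
half-width of $U_A$, and let $d=d(x,A)\ge\omega$. Since $e^\omega\ge2/\ell$,
formula \eqref{eq:rho} gives $\rho(x)\ge\frac{\ell}{4\pi}e^d\ge
\frac1{2\pi}e^{d-\omega}$. Take the ball of radius $1$ centered on the
perpendicular from $x$ to $A$, at distance $\omega-1$ from $A$. It lies in $U_A$,
and its points are within $d-\omega+2$ of $x$. Therefore
\[\|d\zeta_A^2\|(x)=\rho(x)^{-2}\le Ce^{-2(d-\omega)}
\le C\int_{U_A}e^{-2d(x,y)}\,da(y).\]
As the $U_A$ are disjoint, the sum of these terms is at most
$C\int_{\HH^2}e^{-2d(x,y)}\,da(y)$, and this integral equals $2\pi/3$.
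\end{proof}

\begin{thm}\label{thm:L1}
Wherever $\AV$ is differentiable, $\|d\AV\|_1\le C|\chi|$.
\end{thm}

\begin{proof}
Let $m$ be a maximizer at $X$. The function $\AV-V_R-L(\cdot,m)$ is non-negative
and vanishes at $X$, so its differential at $X$ is zero. Thus
\[d\AV=Q_X+dL(\cdot,m\setminus m_\eps)-dL(\cdot,m_\eps\setminus m).\]
The first term has $L^1$ norm at most $C|\chi|$ by Lemma \ref{lem:Q}. By
\eqref{eq:gardiner}, the other two have norms at most $2L(X,m\setminus m_\eps)$ and
$2L(X,m_\eps\setminus m)$. Since $L(X,m_\eps)\le L(X,m)$, and the curves of
$m\setminus m_\eps$ have length at least $\eps$,
\[L(X,m_\eps\setminus m)\le L(X,m\setminus m_\eps)
\le\frac{3\pi^3}{2\eps}|\chi| .\qedhere\]
\end{proof}

\begin{thm}\label{thm:sup}
Wherever $V_R^\eps$ is differentiable, $\|dV_R^\eps\|_\infty\le C$. Moreover
$V_R^\eps$ is $C\sqrt{|\chi|}$-Lipschitz for the Weil--Petersson distance.
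\end{thm}

\begin{proof}
With $m_\eps=m_\eps(X)$ fixed, the function $V_R^\eps-V_R-L(\cdot,m_\eps)$ attains
its minimum $-\pi^3|m_\eps|/\eps$ at $X$. So $dV_R^\eps=Q_X$ at points of
differentiability, and Lemma \ref{lem:Q} applies. In particular
$\|dV_R^\eps\|_2\le C\sqrt{|\chi|}$ almost everywhere. Since $V_R^\eps$ is locally
Lipschitz, the second assertion follows.
\end{proof}

Theorems \ref{thm:core} and \ref{thm:sup}, together with \eqref{eq:compare}, give
the following.

\begin{cor}\label{cor:coarse}
For $F=V_C$ or $F=\AV$, and for all $X,X'\in\T(S)$,
\[|F(X)-F(X')|\le C\sqrt{|\chi|}\,d_{WP}(X,X')+C|\chi| .\]
\end{cor}

For $\AV$ the additive constant cannot be removed.

\begin{prop}\label{prop:counter}
For the handlebody of genus two, $\AV$ is not Weil--Petersson Lipschitz, and both
$\|d\AV\|_2$ and $\|d\AV\|_\infty$ are unbounded.
\end{prop}

\begin{proof}
Write $\overline M=\Pi\times[0,1]$, with $\Pi$ a pair of pants. The three boundary
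curves of $\Pi$ are incompressible and form a pants decomposition $\alpha$ of $S$.
For small $t$, let $X_t$ be the double of the hyperbolic structure on $\Pi$ with
all boundary lengths equal to $t$.

Every compressible curve crosses $\alpha$, so it has length at least $2\log(1/t)$
by the collar lemma. Hence $L^\eps(X_t)=0$ for small $t$, and $L(X_t)\to0$ as
$t\to0$. On the other hand, the double of a seam of $\Pi$ is a compressible curve.
The length $c$ of a seam satisfies $\cosh c=\cosh(t/2)/(\cosh(t/2)-1)$, so
$c\le C\log(1/t)$. Therefore
\[L(X_t)\ge\frac1{C\log(1/t)} .\]
The stratum of $\alpha$ is a single point, at distance at most $C\sqrt t$ from
$X_t$. So $d_{WP}(X_t,X_{t'})\le C\sqrt t$ for $t'<t$.

Suppose that $\AV$ were Lipschitz. By Theorem \ref{thm:sup}, so would be
$L-L^\eps=\AV-V_R^\eps$. Then $L(X_t)-L(X_{t'})\le K\sqrt t$ for some constant $K$
and all small $t'<t$. Letting $t'\to0$ gives $L(X_t)\le K\sqrt t$, which
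contradicts the lower bound for small $t$. Finally, $\AV$ is locally Lipschitz, so
a bound on $\|d\AV\|_2$ or $\|d\AV\|_\infty$ at its points of differentiability
would make it Lipschitz.
\end{proof}

\subsection{Convergence of the adapted renormalized volume}

\begin{thm}\label{thm:limit}
Let $m$ be a compressible multicurve. Let $X_n\in\T(S)$ converge to
$Y\in\T(S\setminus m)$, with pointed limits $(M_i,P_i)$. Then
\[\lim_{n\to\infty}\AV(X_n)=\sum_i\AV(M_i,P_i).\]
In particular $\AV$ extends continuously to the union of the compressible strata.
\end{thm}

\begin{proof}
By Theorem \ref{thm:sup}, $V_R^\eps$ extends continuously to the Weil--Petersson
completion. For large $n$,
\[V_R(X_n)+L(X_n,m)=V_R^\eps(X_n)+\frac{\pi^3|m|}\eps
-\pi^3\sum_{\substack{\gamma\text{ compressible}\\ \gamma\notin m}}
\Big(\frac1{\ell_\gamma(X_n)}-\frac1\eps\Big)^+ .\]
The last sum has at most $\frac32|\chi|$ non-zero terms. By \eqref{eq:uniform} it
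converges to the same sum for $Y$. So the left side has a limit that depends only
on $Y$. Computing it along the family of Proposition \ref{prop:glue}, we find
\begin{equation}\label{eq:main}
V_R(X_n)+L(X_n,m)\longrightarrow\sum_iV_R(M_i,P_i).
\end{equation}

Now $1/\ell_\gamma(X_n)\to\infty$ for $\gamma\in m$, while \eqref{eq:uniform} bounds
$1/\ell_\gamma(X_n)$ uniformly for all other $\gamma$. So for large $n$ every
maximizer at $X_n$ contains $m$. Thus $L(X_n)-L(X_n,m)$ is the maximum of
$L(X_n,m')$ over the compressible multicurves $m'$ made of non-peripheral curves in
$S\setminus m$. By \eqref{eq:uniform} it converges to the same maximum on $Y$.

A curve in $Y_i=\partial_\infty M_i\setminus P_i$ is compressible in $\overline M$
exactly when it is compressible in $\overline M_i$, because $\pi_1(M_i)$ injects
into $\pi_1(M)$. Hence
\[L(X_n)-L(X_n,m)\longrightarrow\sum_iL(Y_i).\]
Adding this to \eqref{eq:main} proves the formula. The extension is continuous
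because $\T(S)$ is dense and the limit exists along every sequence.
\end{proof}

\end{document}
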